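# A subquadratic exact algorithm for Euclidean shortest paths among curved obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that finds an exact Euclidean shortest path between two points among $h$ disjoint curved obstacles with $n$ vertices in $O(n+h^{3/2}\operatorname{polylog}h)$ time. It accesses the curves only through tangents, intersections with lines, and arc lengths. With these operations the best earlier bound was quadratic in the worst case, even for disjoint discs. The known near-linear algorithm either approximates or needs an oracle for intersecting transcendental bisectors. Our method moves bunches of wavefront segments through corridors and prunes them by comparing path lengths at vertices.

## 1 Introduction

Shortest paths among polygons in the plane can be found in near-linear time. Less is known for curved obstacles, although these arise as soon as the moving object is a disc. This paper studies the exact problem for curved obstacles.

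The input consists of two points $s,t$ and $h$ pairwise disjoint *splinegons* with $n$ vertices in total. A splinegon is a polygon whose edges have been replaced by convex curves of constant complexity. We use the customary model [5, 18], a real RAM with constant-time primitives for intersecting an edge with a line, finding tangents to an edge from a point or in a given direction, finding the common tangents of two edges, and measuring length along an edge. Earlier algorithms either search a visibility graph or propagate a wavefront.

With visibility graphs, Chew [7] obtained $O(n^2\log n)$ time for a disc moving among polygons, and the same bound holds for a point moving among discs [2]. Time $O(n^2)$ is known for equal discs [10, 21] and for convex pseudodiscs [4]. For general splinegons, Chen and Wang [5] achieved $O(n+h\log^{1+\epsilon}h+k)$ time. Their parameter $k$ counts free common tangents and can be $\Theta(h^2)$.

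Among polygons, the wavefront method avoids this quadratic term. Mitchell [19] gave the first subquadratic algorithm, and Hershberger and Suri [12] reached $O(n\log n)$ time. Inkulu, Kapoor and Maheshwari [14] proposed combining the wavefront with corridors, and Wang [22] obtained $O(n+h\log h)$ time after triangulation. Hershberger, Suri and Yıldız [13] extended the method to curved obstacles. Their algorithm takes $O(n\log n)$ time if an oracle can intersect bisectors of the wavefront. With the customary primitives it returns a $(1+\epsilon)$-approximation in $O(n\log n+n\log(1/\epsilon))$ time. Even for discs, the bisectors are defined by equations mixing radicals with inverse trigonometric functions, and the cost of the oracle is unknown [5, Section 1.2]. To our knowledge, it has remained open whether the exact problem can be solved in subquadratic time in the customary model.

We show that it can, in $O(n+h^{3/2}\operatorname{polylog}h)$ time. We do not reach near-linear time. From [14] we take the central idea, though none of the results: confine the wavefront to corridors, treat everything emitted by a convex chain as one *bunch*, and discard bunches when paths cross. To avoid bisectors, we prune with the "one angle, one split" rule of Chen and Han [6], on a subdivision of the kind used for ray shooting [3, 11]. That rule is efficient when its competitors advance together, whereas here they become available one at a time. The new ingredient is a family of short segments, called *gates*, at which bunches can safely wait for each other. It is built from ring separators [1], and the slack it provides resembles the well-covering property of [12].

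Section 2 introduces the geometric objects, and Section 3 outlines the algorithm. Section 4 builds the subdivision and the gates. Section 5 selects the rays to be examined, and Section 6 explains how bunches are merged. Section 7 proves correctness, Section 8 bounds the total time, and Section 9 concludes.

## 2 Definitions and Properties

We write $d(x)$ for the obstacle-avoiding distance from $s$ to $x$, and $|\cdot|$ for length. The notation $\tilde O$ hides factors polylogarithmic in $n$.

**Corridors.** We use the corridor structure of [15], as extended to splinegons by Chen and Wang.

**Property 2.1** ([5, Sections 3 and 4]). *In $O(n+h\log^{1+\epsilon}h)$ time one can compute a bounded closed subset $M$ of the free space containing $s$ and $t$, and $O(h)$ obstacle-avoiding corridor paths, such that:*

1. *The boundary of $M$ consists of $O(h)$ convex chains with $O(n)$ edges in total, each straight or bulging into $M$.*
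2. *Each corridor path joins two chain endpoints.*
3. *Some shortest $s$–$t$ path consists of paths in $M$ and entire corridor paths.*

Fix such a shortest path $\pi$. Cut the chains at their extreme points in both coordinates. Each of the resulting $O(h)$ *pieces* is a segment or is strictly monotone in both coordinates. We store pieces in arrays with prefix lengths, so a primitive on pieces takes $\tilde O(1)$ time by binary search.

**Cells.** Section 4.1 tiles $M$ with $\tilde O(h)$ *cells*. Each is a triangle or a cap.

**Definition 2.1.** Let $\gamma$ be a curved part of a piece, with endpoints $A$ and $C$. Suppose it lies in a triangle $ABC$ and meets $AB\cup BC$ only at $A$ and $C$. The region between $\gamma$ and $AB\cup BC$ is a **cap**, with **arc** $\gamma$ and **sides** $AB$ and $BC$.

From now on, a *vertex* is a corner of a cell, an endpoint of a piece, or one of $s,t$. A side of a cell may contain many vertices, but an arc contains only its two endpoints. A *link* is a corridor path or the part of a side between consecutive vertices.

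**Generators and rays.** A *generator* is a vertex or an oriented arc. The *rays* of a vertex $v$ are the half-lines from $v$, and we put $\varphi_v(x)=|vx|$.

Let $\gamma$ be oriented from $A$ to $C$. A ray of $\gamma$ runs forward along a supporting line. Its *origin* $q$ is the last point of contact with $\gamma$, and must be interior to $\gamma$. For $x$ on this ray put
$$\varphi_\gamma(x)=|\gamma[A,q]|+|qx|.$$

The rays of a generator are ordered by direction. A ray is *followed* from its origin until it next meets a vertex or $\partial M$. We never follow a ray along a side.

**Property 2.2.**

1. *Two rays of one generator meet at most at a common origin. Rays of the two orientations of an arc meet only in its cap, away from the sides.*
2. *If a segment $xy$ lies in the region swept by the rays of $g$, then $\varphi_g(y)\le\varphi_g(x)+|xy|$. Equality requires $x$ to lie on the line of a ray through $y$.*

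**Proof.** The first sentence of (1) follows from convexity. For the second, a forward ray stays strictly on the inner side of line $AB$, while a backward ray leaves the cap through $AB$. The symmetric statement holds for $BC$.

For (2), the path defining $\varphi_g(y)$ is locally shortest in the simply connected set formed by $g$ and the swept region. It is therefore the unique shortest path there. ∎

A ray of an arc reaches other arcs only on or beyond the side through which it leaves its cap. To find the $O(1)$ rays that touch another arc, we clip that arc by the line of this side and search for common tangents of separated convex chains [20].

**Hops.** A *hop* is the followed part of a ray that ends at a vertex or touches an arc along a supporting line. The path $\pi$ is locally shortest, so it bends only at vertices and on arcs, and it enters and leaves the interior of an arc only along supporting lines. This gives the following.

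**Property 2.3.** *The path $\pi$ is a concatenation of links, hops and parts of arcs.*

**Labels and bunches.** Each generator $g$ has a *label* $w_g$, initially infinite. Labels change through *offers*, and an offer is accepted when it strictly lowers the label.

A path of length $\ell$ ending at a vertex offers it the label $\ell$. A path of length $\ell$ may also arrive at a point $p$ of an oriented arc $\gamma$, either with $p=A$ or by a hop touching $\gamma$ in the forward direction. It then offers the label $\ell-|\gamma[A,p]|$, with *entry point* $p$. When $\gamma$ accepts a label $w$, it forgets its previous entry point and immediately offers $w+|\gamma|$ to $C$.

A ray of an arc is *admissible* if its origin does not precede the entry point. All rays of a vertex are admissible.

**Definition 2.2.** A **bunch** is an interval of admissible rays of a generator $g$, together with the label $w$ that $g$ had when the bunch was formed. Its **value** at a point $x$ of one of its rays is $F(x)=w+\varphi_g(x)$.

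On the followed part of a ray, $F(x)$ is the length of an actual path. Hence $F(x)\ge d(x)$ there. The next lemma shows that one label per oriented arc is enough.

**Lemma 2.1.** *Suppose $\pi$ leaves an oriented arc $\gamma$ by a hop with origin $q$, and let $w^*=d(q)-|\gamma[A,q]|$. Every offer $(w,p)$ to $\gamma$ has $w\ge w^*$. If $w=w^*$, then $p$ does not come after $q$.*

**Proof.** If $p$ does not come after $q$, the offered path extends along $\gamma$ to $q$. Thus $w\ge w^*$.

Suppose $p$ comes after $q$. The offered path runs from side $AB$ to $p$, and the hop of $\pi$ runs from $q$ to side $BC$. These segments meet at a point $y$ of the cap. Since $q$ is the last contact of its line and $p$ is the first contact of its line, $|qy|+|yp|>|\gamma[q,p]|$. Therefore
$$w^*+|\gamma[A,q]|+|qy|=d(y)\le w+|\gamma[A,p]|-|yp|<w+|\gamma[A,q]|+|qy|,$$
and $w>w^*$. ∎

## 3 Algorithm Outline

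Preprocessing gives every generator a list of *launches*, sorted by a nonnegative *offset*. A launch of $g$ with offset $b$ is *due* at time $w_g+b$. Each launch is fired at most once. When a label drops, all unfired launches of that generator whose new due times are strictly earlier than the current time are discarded.

Preprocessing also constructs the gates. A gate $K$ is an axis-parallel segment with a parameter $\lambda_K\ge|K|$.

We start at time $0$ with $w_s=0$. A min-heap holds the next launch of each generator and the scheduled gate openings. There are four types of event.

- **Type-I.** A link or an oriented arc starting at a vertex $v$ is due, with offset $0$. The path to $v$ is extended along the link, or offered to the arc.
- **Type-II.** A single ray with origin $q$ is due, with offset $\varphi_g(q)$. If the ray is admissible, it is followed through the cells.
- **Type-III.** An interval of rays that all meet a gate $K$ is due. Its admissible rays form a bunch, which joins the waiting list of $K$. Unless an opening of $K$ is already scheduled, one is scheduled $\lambda_K$ time units later.
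- **Type-IV.** A gate opens. Its waiting bunches are propagated together from their generators, as described in Section 6, and the waiting list is emptied.

Whenever a ray being followed completes a hop, it makes the corresponding offer. The algorithm stops when the heap is empty and returns the path recorded for $t$.

## 4 Data Structures

### 4.1 The cell subdivision

The construction adapts the ray-shooting structures of [3, 11] to curved boundaries.

**Lemma 4.1.** *In $\tilde O(h^{3/2})$ time, $M$ can be tiled with $\tilde O(h)$ cells so that the followed part of any ray passes through $\tilde O(\sqrt h)$ cells.*

**Proof.** We proceed in three steps.

*Bridges.* Order points lexicographically, and take the smallest point of each hole of each component of the interior of $M$. Here $s$ and $t$ count as holes if they are interior points.

We use Matoušek's partition theorem [17]. For fixed $\eta>0$, any $m\ge2$ points can be divided in $O(m^{1+\eta})$ deterministic time into classes of two or three points, each enclosed in a possibly degenerate triangle, so that every line crosses $O(\sqrt m)$ triangles.

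In each class, aim a segment from every other point at the smallest one. Repeat with the smallest points of the classes, and aim the last remaining point horizontally to the left. The number of points at least halves each time, so a line crosses $O(\sqrt h)$ segments.

Grow the segments in a plane sweep in decreasing order. Stop a segment when it meets $\partial M$. When segments meet each other, stop all but one. Every intersection stops a segment, so the sweep takes $\tilde O(h)$ time. Call the resulting segments *bridges*.

Following bridges from a hole leads to an outer boundary or to a hole with a smaller first point. The bridges thus cut $M$ into simply connected faces with $O(h)$ boundary pieces in total. They cut a followed ray into $O(\sqrt h)$ segments, each within one face.

*Pseudo-triangles.* List the $k$ piece endpoints of a face in boundary order. Take a balanced triangulation of a convex $k$-gon, whose dual tree has depth $O(\log k)$. Replace each of its edges by the shortest path in the face between the corresponding endpoints. A boundary piece is itself such a path, because it is straight or bulges into the face.

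These paths do not cross. The three paths of a triangle enclose at most one *pseudo-triangle*, a region with three corners joined by convex chains that bulge into it. The pseudo-triangles tile the face. A segment in the face meets each shortest path in a connected set. It therefore follows a simple path in the dual tree and visits $O(\log k)$ pseudo-triangles.

To compute the paths, decompose the face into trapezoids. Find each path within the sequence of trapezoids joining its ends, using the linear-time algorithm of [18] with pieces as edges. For one level of the balanced triangulation, these sequences have total length $O(k)$, since they are contained in a single walk around the boundary. The total time and size are $\tilde O(k)$. Cut the chains at all path breakpoints and contact points, so that each chain is a sequence of *elements*, each a segment or a part of one piece.

*Cells.* Through each corner of a pseudo-triangle draw a line separating the two chains that meet there. Each chain lies in the *cover triangle* bounded by its chord and two of these lines. The three cover triangles have disjoint interiors. What remains of the pseudo-triangle is the triangle formed by the three lines, which becomes a cell.

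If a chain has several elements, draw a supporting line at its median breakpoint. This cuts a triangular cell from the apex of the cover triangle and leaves a smaller cover triangle for each half of the chain. Recurse on both halves. For a single element, the part of the cover triangle outside its convex hull is a triangle or a cap. Any straight end of the element that lies along the cover triangle is first split off as a link. Cells of zero area are dropped.

At a fixed depth of this recursion, the cover triangles of a chain together with its convex hull form a convex polygon. Removing the hull separates the cover triangles from one another. A segment that avoids the hull therefore meets at most one of them. Hence it visits $O(\log h)$ cells of the pseudo-triangle.

A final sweep finds the links and the cells adjacent to them. ∎

### 4.2 The region tree

Let $V$ be the vertex set and $L=\lceil\log_2|V|\rceil$. The *weight* of a vertex is the number of cells containing it. The total weight is $\tilde O(h)$. For a set $Z$, let $W(Z)$ be the weight of $V\cap Z$.

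We build a binary tree of closed regions, whose root is an axis-parallel square containing $M$. A region with at most $50$ vertices is a leaf. Consider a region $Z$ with $m>50$ vertices, and put $k=\lceil m/50\rceil$.

We first find a dense square, as in [9]. Draw vertical lines through the vertices of $x$-rank $k,2k,\dots$ in $Z$, and horizontal lines likewise. Among their $O(1)$ crossings, choose one whose $L_\infty$ distance $r$ to its $k$th nearest vertex of $Z$ is least. Since $k\ge2$, we have $r>0$. Let $S(a)$ be the closed square of half-side $a$ centered at this crossing.

Any axis-parallel square containing $k$ vertices of $Z$ contains one of the crossings, and so has side at least $r$. The square $S(2r)$ is covered by $25$ squares of side $4r/5$. It therefore contains at most $25(k-1)<m/2$ vertices of $Z$.

Put $\delta=r/(L+1)$. Among $a=r+\delta,\dots,r+L\delta$, choose one for which the vertices of $Z$ in the closed ring between $S(a)$ and $S(a+\delta)$ weigh at most $2W(Z)/L$. The children of $Z$ are
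$$Z\cap S(a+\delta)\qquad\text{and}\qquad Z\setminus\operatorname{int}S(a).$$
Cut the boundary of $S(a+\delta/2)$ into $O(L)$ axis-parallel segments of length at most $\delta/4$. These are the **gates** of $Z$, and each has $\lambda_K=\delta/4$.

**Lemma 4.2.** *The tree has depth $O(L)$, satisfies $\sum_Z(W(Z)+1)=\tilde O(h)$, and can be built in $\tilde O(h)$ time. If a segment lies in an internal region $Z$ but in neither child, it meets a gate $K$ of $Z$ at distance at least $2\lambda_K$ from both of its endpoints.*

**Proof.** Each child has at most $49m/50$ vertices, which bounds the depth. The total weight grows by a factor of at most $1+2/L$ per level, and hence by a constant factor overall. Internal regions have positive weight, so the number of regions is also $\tilde O(h)$. A region is split in $\tilde O(W(Z))$ time.

A segment in neither child has a point inside $S(a)$ and a point outside $S(a+\delta)$. Between them it meets the boundary of $S(a+\delta/2)$, at distance at least $\delta/2$ from both. ∎

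## 5 Launches

The *grid* of $Z$ consists of the $O(L)$ lines through the sides of the root square and of the squares $S(a)$, $S(a+\delta/2)$, $S(a+\delta)$ used at $Z$ and its ancestors. The region $Z$ is a union of rectangles, edges and points of its grid. The *markers* of $Z$ are the vertices and grid points that lie in $Z$.

A long arc can pass through many regions, and we cannot afford to make it a generator in all of them. To select the relevant arcs, decompose $M$ into trapezoids by vertical walls from all vertices, and separately by horizontal walls.

Two arcs *face* each other if they bound a common trapezoid. An arc is *next to* a point $u$ if it bounds a trapezoid containing a segment of positive length that ends at $u$ and is parallel to the walls. There are $\tilde O(h)$ facing pairs. Only $O(1)$ arcs are next to any point, and they can be found by point location.

The *generators of $Z$* are the vertices in $Z$ and both orientations of every arc next to a marker of $Z$.

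**Lemma 5.1.** *Let a hop $e\subseteq Z$ have an endpoint $q$ interior to an arc $\gamma$. Then $\gamma$ is next to a marker of $Z$, or it faces an arc containing the other endpoint of $e$.*

**Proof.** After a symmetry of the coordinate axes, $\gamma$ is the graph of an increasing concave function, and $e$ runs to the right from $q$, above $\gamma$. For $x$ to the right of $q$, let $I_x$ be the vertical segment from $\gamma$ to $e$. Let $x_0$ be the first value at which $I_x$ contains a vertex or a grid point, or at which $e$ ends. Let $R$ be the open region swept before $x_0$.

No boundary piece meets $R$. Such a piece could cross neither $e$ nor $\gamma$, so it would have a vertex on an earlier $I_x$. Thus $I_{x_0}$ lies in a trapezoid whose floor is on $\gamma$.

We claim that $R\subseteq Z$. Take $u\in R$ interior to a grid rectangle. Because $\gamma$ is increasing, the right triangle with axis-parallel legs from $u$ to $e$ is swept before $x_0$. It therefore does not contain the upper left corner of the rectangle. So $e$ meets the interior of the rectangle, and the rectangle lies in $Z$. Since $Z$ is closed, the claim follows, and $I_{x_0}\subseteq Z$.

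If $I_{x_0}$ contains a vertex or a grid point, that point is a marker with $\gamma$ next to it. Otherwise $e$ ends at an interior point of an arc, and that arc is the ceiling of the trapezoid. ∎

**Gate launches.** Let $g$ be a generator of $Z$ and $K$ a gate of $Z$. A ray of $g$ *qualifies* if it meets $K$ at a point other than its origin and stays in $Z$ up to that point. The following $O(L^2)$ rays are *critical*:

- the axis-parallel rays;
- the rays through a grid point or an endpoint of $K$ other than their origin;
- for an arc, the rays in the extreme supporting directions at the points where it meets a grid line.

In an open interval between consecutive critical rays, either no ray qualifies, or all qualify and first leave $Z$ through the same grid edge. Each interval of the second kind is a Type-III launch. The line of that grid edge is its *stop line*.

The offset of the launch is $b=\varphi_g(y_0)$, where $y_0$ is the point at which one of its rays meets $K$. The rays sweep a subsegment of $K$. By Property 2.2, every point $y$ of this subsegment satisfies
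$$|\varphi_g(y)-b|\le\lambda_K. \tag{1}$$

**Single rays.** The Type-II launches are all critical rays, together with the $O(1)$ rays of $g$ that touch $g'$ for the following pairs $(g,g')$: facing arcs in either orientation, and any two generators of one leaf region.

**Lemma 5.2.** *There are $\tilde O(h)$ launches, and they can be computed in $\tilde O(h)$ time. Every hop $e$ from $q$ to $p$ lies on a Type-II ray, or on a ray of a Type-III launch for a gate $K$ of a region $Z$ such that $e\subseteq Z$ and $e$ meets $K$ at a point $y$ with $|qy|,|yp|\ge2\lambda_K$.*

**Proof.** A region has $O(W(Z)+L^2)$ generators and $O(L)$ gates, and a leaf has $O(L^2)$ generators. The count follows from Lemma 4.2. Each launch takes $\tilde O(1)$ time to compute.

If $e$ joins facing arcs, it lies on a Type-II ray. Otherwise descend from the root as long as some child contains $e$, and let $Z$ be the last region reached. By Lemma 5.1, both endpoints of $e$ lie on generators of $Z$. If $Z$ is a leaf, $e$ lies on a Type-II ray. If not, Lemma 4.2 supplies $K$ and $y$. The ray of $e$ then qualifies, so it is critical or belongs to a Type-III launch. ∎

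## 6 Merging

Fix a gate $K$ of a region $Z$, and write $\lambda=\lambda_K$. This section describes an opening of $K$ and bounds the cost of all its openings.

**Stations.** For each side of each cell, build a balanced search tree on the vertices interior to that side. Bunches move between *stations* of three kinds.

1. *Entering a triangle through a given side.* The *pivot* is the opposite corner. The ray through the pivot divides the bunch into at most two children, which go to the trees of the other two sides.
2. *Entering a cap through a given side.* The rays that reach the other side form one child, which goes to the tree of that side. They form an interval, since a ray entering between the apex and a passing ray also passes.
3. *A node of a side's tree.* The pivot is the vertex stored there. The ray through the pivot divides the bunch into at most two children, which go to the two subtrees. On leaving the tree, a bunch lies on a single link. It enters the next cell, or ends if the link is on $\partial M$.

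At each step, the $O(1)$ rays that end at a vertex or touch an arc make their offers. Rays that cross the stop line before reaching the next side are removed.

A step takes $\tilde O(1)$ time. By Lemma 4.1, a ray visits at most $D=\tilde O(\sqrt h)$ stations. Type-II rays are followed by the same steps, with no stop line and none of the pruning below.

Each waiting bunch is first divided according to the cell in which its rays start and the side through which they leave it, making any offers that arise in that cell. The resulting bunches are the roots of a forest. Since each launch fires at most once, all openings of $K$ together have $\tilde O(W(Z)+1)$ roots. The forest is grown in rounds. In each round, every surviving unprocessed leaf takes one step.

**Contests.** A bunch *contests* a station if its step there produces two nonempty children. The pivot $c$ then ends the followed part of one of its rays.

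For each station, $K$ keeps a *holder*: the contestant with the least value at $c$ so far. Holders are stored in a dictionary and are retained from one opening to the next. A new contestant *wins* the station if there is no holder or its value at $c$ is strictly smaller than the holder's.

When there is a holder, one of the two bunches loses. The loser's child on the side from which the winner's ray arrives at $c$ is deleted, together with all descendants. Nothing needs deleting if the loser belongs to an earlier opening.

That side is well defined. A followed ray does not pass through any origin, so two contesting rays with the same direction would have the same origin and the same generator. But a ray belongs to at most one launch for $K$ and visits a station at most once.

**Lemma 6.1.** *Every ray of a deleted child has a point $x$ on its followed part with $F(x)>d(x)$.*

**Proof.** Let $F$ and $F'$ be the values of the loser and the winner, so that $F'(c)\le F(c)$. Let $\rho$ be the loser's ray through $c$. Let $\sigma$ be a ray of the deleted child, leaving the current cell at $z$. The rays from $\rho$ to $\sigma$, up to the segment $cz$, sweep a region $U$. Its interior contains no vertex and no point of $\partial M$.

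Trace the winner's ray backward from $c$. It starts in the interior of $U$, and its origin is not in that interior. So it first meets $\partial U$ at some point $x\ne c$. This point lies on neither $\rho$ nor $cz$, because the winner's line meets those lines only at $c$.

Suppose $x$ lies on the loser's arc. Then $x\in\partial M$ is the winner's origin, so two distinct rays of that arc meet at the vertex $c$. This contradicts Property 2.2(1).

Hence $x\in\sigma$. The segment $xc$ lies in $U$ and is not on the line of $\rho$. Property 2.2(2) gives
$$d(x)\le F'(x)=F'(c)-|xc|\le F(c)-|xc|<F(x).\qquad ∎$$

**Lemma 6.2.** *Only $\tilde O(W(Z)+1)$ stations are ever contested for $K$.*

**Proof.** At a contested tree node, rays on both sides of the pivot reach the side before crossing the stop line. So does the ray through the pivot, and thus the pivot lies in $Z$. There are at most $W(Z)$ such nodes.

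There are $O(W(Z)+L^2)$ triangles containing a marker. It remains to count the contested triangles $\Delta$ that contain none.

A contestant has rays in $Z$ joining its entry side to each of the other two sides of $\Delta$. The part of the entry side between these rays is also in $Z$. So some component $Q$ of $\Delta\cap Z$ meets all three sides. As $Q$ contains no grid point, it is a convex polygon. As it contains no corner of $\Delta$, it has three edges on $\partial Z$, one cutting off each corner. These lie in three distinct grid edges.

Join an interior point of $Q$ to these three grid edges by segments inside $Q$. Doing this for every such $\Delta$ gives a simple planar bipartite graph between triangles and grid edges. If there are $j$ triangles and $j'=O(L^2)$ grid edges, Euler's formula gives $3j\le2(j+j')$. Hence $j=O(L^2)$. ∎

**Lemma 6.3.** *Each station is won in $O(1)$ openings of $K$.*

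**Proof.** Let $c$ be the pivot and $o$ an endpoint of $K$. A contestant in an opening at time $T$ became due during $[T-\lambda,T]$. Its ray through $c$ meets $K$ at a point $y$. By (1), $|F(y)-T|\le2\lambda$.

Now $F(c)=F(y)\pm|yc|$, with the sign determined by the order of $y$ and $c$ on the ray. Therefore
$$\bigl|F(c)-(T\pm|oc|)\bigr|\le3\lambda.$$
The holder's value never increases. So if the station is won with the same sign at times $T<T'$, then $T'-T<6\lambda$. Successive openings are at least $\lambda$ apart, and there are only two signs. ∎

**Lemma 6.4.** *All openings of $K$ together take $\tilde O(D\,(W(Z)+1))$ time.*

**Proof.** During an opening, every node of the forest with two surviving children is the current holder of a station won in that opening. The number of leaves is thus always at most the number of roots plus the number of stations won.

A path in the forest is traveled by every ray of its last bunch, so there are at most $D$ rounds. Each round takes at most one step per leaf. Deletions are charged to the steps that created the deleted nodes. Summing over the openings and applying Lemmas 6.2 and 6.3 gives the bound. ∎

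## 7 Event Points

We now show that waiting at gates, firing each launch only once, and discarding overdue launches lose nothing on $\pi$.

**Theorem 7.1.** *When the algorithm stops, $w_t=d(t)$.*

**Proof.** Every offer comes from an actual path, so $w_t\ge d(t)$. We prove the following two statements by induction along $\pi$.

- Each vertex $v$ on $\pi$ is offered $d(v)$ at a time at most $d(v)$.
- If $\pi$ enters an oriented arc $\gamma$ at $p$, then $\gamma$ is offered $d(p)-|\gamma[A,p]|$ at a time at most $d(p)$.

The first statement holds for $s$. If $\pi$ follows an arc to its end $C$, the statement for $C$ follows from the one for the arc, since every accepted label is passed to $C$ immediately.

In every other case, $\pi$ continues from a point $q$ of a generator $g$ by a link, by entering an arc at its first endpoint, or by a hop. Put $w^*=d(q)-\varphi_g(q)$. By induction, $g$ is offered $w^*$ at a time at most $d(q)$. It is never offered less, either because $g$ is a vertex or by Lemma 2.1. The same lemma shows that the ray of the hop, if any, is admissible once $g$ has this label.

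Take the launch for this continuation, using Lemma 5.2 for a hop. Let $b$ be its offset and put $\tau=w^*+b$. For Types I and II, $\tau=d(q)$. For Type III, let $p$ be the end of the hop and $y$ its point on $K$. By (1), $|\tau-d(y)|\le\lambda_K$. Since $|qy|,|yp|\ge2\lambda_K$,
$$d(q)\le\tau\qquad\text{and}\qquad\tau+\lambda_K\le d(p). \tag{2}$$

Until $g$ receives $w^*$, the current time is at most $\tau$ and the launch's due time exceeds $\tau$. So the launch is neither fired nor discarded. Nor is it discarded when $w^*$ arrives. It therefore fires at time $\tau$ with label $w^*$. For Types I and II, this makes the required offer at time $d(q)$.

For Type III, the gate opens by time $\tau+\lambda_K$, which is at most $d(p)$ by (2). The hop lies in $Z$, so the stop line does not remove its ray. Along the hop $F(x)=d(x)$, so by Lemma 6.1 no contest deletes its ray. The ray thus reaches $p$ and makes the required offer. ∎

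## 8 More Analysis

**Theorem 8.1.** *Among $h$ pairwise disjoint splinegons with $n$ vertices, an exact shortest $s$–$t$ path can be computed deterministically in $O(n+h^{3/2}\operatorname{polylog}h)$ time, using only the primitives of Section 1.*

**Proof.** Correctness is Theorem 7.1. The corridors and chain arrays take $O(n+h\log^{1+\epsilon}h)$ time. The cells, regions and launches take $\tilde O(h^{3/2})$ time by Lemmas 4.1, 4.2 and 5.2.

There are $\tilde O(h)$ events of Types I–III, and each costs $\tilde O(D)$. Each region has $O(L)$ gates, so Lemmas 6.4 and 4.2 bound the cost of all Type-IV events by
$$\sum_Z\tilde O\bigl(D\,(W(Z)+1)\bigr)=\tilde O(h^{3/2}).$$
A step makes $O(1)$ offers. Each offer costs $\tilde O(1)$ in the heap, apart from discarding launches, and each launch is discarded at most once.

Every accepted offer stores its last portion of path and a pointer to the offer it extends. Tracing these pointers from $t$ and expanding the chains reports the path in $O(n)+\tilde O(h)$ time.

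The total is $O(n+h^{3/2}\log^c n)$ for a constant $c$. If $h\le\sqrt n$, this is $O(n)$. Otherwise $\log n=O(\log h)$, and the stated bound follows. ∎

**Corollary 8.1.1.** *An exact shortest path can be computed in $O(n^{3/2}\operatorname{polylog}n)$ time for a point moving among $n$ disjoint discs. The same bound holds for a disc moving among disjoint polygons with $n$ vertices in general position.*

**Proof.** The first statement is a special case of the theorem. For the second, grow the polygons by the radius of the disc. Their union has $O(n)$ straight and circular edges and can be computed in $O(n\log^2n)$ time [16]. As in [5, Section 1.2], it forms a splinegon domain, to which the theorem applies. ∎

## 9 Conclusions

Exact shortest paths among curved obstacles can be found in $O(n+h^{3/2}\operatorname{polylog}h)$ time without computing any bisector. Whether near-linear time is possible in the same model remains open. The factor $\sqrt h$ in our bound comes only from the bridges of Lemma 4.1, which are chosen to be crossed rarely by every line. Bridges adapted to the rays that are actually followed might reduce it.
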